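\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}

\title{A short proof of admissibility for estimators of a normal mean vector when the scale is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Maruyama and Strawderman on the admissibility of generalized Bayes estimators of a normal mean vector with unknown variance. It needs only the Cauchy--Schwarz inequality and one moment bound, and it applies to every proper prior on the standardized mean.
\end{abstract}

\noindent\textit{MSC2010:} Primary 62C15; secondary 62C20.\\
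\textit{Keywords:} admissibility, generalized Bayes estimators, nuisance parameter.

\section{Introduction}
\label{sec:intro}
This paper concerns the admissibility of shrinkage estimators of a normal mean in the presence of an unknown scale. For integers $p,n\geq1$, we observe independent variables
\begin{equation}\label{model}
 X\sim N_p(\theta,\eta^{-1}I_p),\qquad S\sim\eta^{-1}\chi^2_n,
\end{equation}
where $\theta\in\mbR^p$ and $\eta=1/\sigma^2>0$ are unknown. An estimate $d$ of $\theta$ incurs the loss
\begin{equation}\label{loss}
 \eta\|d-\theta\|^2.
\end{equation}
Given a probability measure $\Pi$ on $\mbR^p$, let $\pi$ be the improper prior on $(\theta,\eta)$ defined by
\begin{equation}\label{prior}
 \mu=\eta^{1/2}\theta,\qquad (\mu,\eta)\sim\Pi(\rd\mu)\,\frac{\rd\eta}{\eta}.
\end{equation}
The principal example takes $\Pi$ to be the normal mixture
\begin{equation}\label{beta}
 \mu\mid\lambda\sim N_p\Bigl(0,\frac{1-\lambda}{\lambda}I_p\Bigr),\qquad
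 \lambda\sim\mathrm{Beta}(a+1,b+1),\qquad a,b>-1.
\end{equation}

\citet{MS20} showed that, for spherically symmetric prior densities on $\mu$, the generalized Bayes estimator is admissible among equivariant estimators. Admissibility among all estimators was proved by \citet[Theorem 2.1 of the arXiv version]{MS21} for the mixture \eqref{beta} with
\begin{equation}\label{range}
 -1<a<n/2,\qquad b>-1/2.
\end{equation}
Their proof applies the method of \citet{Blyth} along the lines of \citet{BH}. It dominates the integrand of a Bayes risk difference by means of Tauberian estimates for the prior and second-order expansions of posterior expectations. The sequel \citet{MS23} quotes the result for $b>-1$ and treats improper mixing densities, reusing the key estimate of the first paper. This work is also presented in the monograph of \citet{MKS}. Our comparisons are with the arXiv versions of the papers; we have not examined the proofs in the journal versions or in the monograph.

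Our main result (Theorem \ref{thm.main}) gives admissibility for every probability measure $\Pi$, and so contains the case \eqref{beta}--\eqref{range}. The proof weights the prior by a slowly changing function $h_i(\eta)$. The estimation error is orthogonal, under the formal posterior, to every function of the data, and in particular to $h_i(1/S)$. Only the difference $h_i(\eta)-h_i(1/S)$ therefore matters, and its relative size is controlled by the pivot $\eta S$. We never compute an approximating Bayes estimator or use the form of $\Pi$.

The strategy has classical sources. Slowly changing weights go back to \citet{Blyth}. Centering the weight and applying the Cauchy--Schwarz inequality follows the treatment of Pitman's estimator by \citet{Stein}; see also \citet{Eaton}. The closest general results are those of \citet{Brown} and \citet{BF}, who obtain admissibility of invariant procedures in problems with one location or scale parameter under moment and regularity conditions. The principle behind Theorem \ref{thm.main} is theirs, although we use none of their results. That any proper $\Pi$ should suffice in the present problem is suggested in a comment in the arXiv source file of \citet{MS21}. What we add is a direct argument, together with the observation (Lemma \ref{lem.moment}) that the moment condition it needs holds automatically.

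Section \ref{sec:adm} proves admissibility, Section \ref{sec:minimax} recalls a consequence for minimax estimation, and Section \ref{sec:cr} contains closing remarks. The three lemmas are proved in the Appendix.

\section{Admissibility of generalized Bayes estimators}
\label{sec:adm}
Write $f(x,s\mid\theta,\eta)$ for the density of $(X,S)$, and put
\[
 m(\psi)=\int\psi(\theta,\eta)f(x,s\mid\theta,\eta)\,\pi(\rd\theta,\rd\eta).
\]
The generalized Bayes estimator is $\delta_\pi=m(\eta\theta)/m(\eta)$. Equivalently,
\begin{equation}\label{normal.eq}
 m\bigl(\eta\{\theta-\delta_\pi(x,s)\}\bigr)=0\quad\text{for all }(x,s).
\end{equation}

\begin{thm}\label{thm.main}
For every probability measure $\Pi$ on $\mbR^p$, the estimator $\delta_\pi$ is admissible in the problem \eqref{model}, \eqref{loss}. In particular, this holds for the mixture \eqref{beta} with any $a>-1$ and $b>-1$.
\end{thm}

We use the standardized variables
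\[
 Z=\eta^{1/2}(X-\theta),\qquad V=\eta S,\qquad Y=\frac{X}{S^{1/2}}=\frac{\mu+Z}{V^{1/2}}.
\]
The symbol $E_{\theta,\eta}$ denotes expectation at a fixed parameter. The symbol $E$ refers to the probability model in which $\mu\sim\Pi$, $Z\sim N_p(0,I_p)$ and $V\sim\chi^2_n$ are independent. Since the law of $(Z,V)$ is free of the parameter, for nonnegative $\Phi$ and $h$ we have
\begin{equation}\label{factor}
 \int E_{\theta,\eta}[\Phi(\mu,Z,V)]\,h(\eta)\,\rd\pi
 =E[\Phi(\mu,Z,V)]\int_0^\infty h(\eta)\frac{\rd\eta}{\eta}.
\end{equation}

The first lemma expresses the loss of $\delta_\pi$ as a function of $(\mu,Z,V)$, and the second is the moment bound.

\begin{lemma}\label{lem.form}
The estimator $\delta_\pi$ is well defined, and its loss $L=\eta\|\delta_\pi-\theta\|^2$ is
\[
 L=\Bigl\|Z-V^{1/2}\,\frac{E[V^{1/2}Z\mid Y]}{E[V\mid Y]}\Bigr\|^2.
\]
\end{lemma}

\begin{lemma}\label{lem.moment}
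Let $T=\max(V,1/V)$. Then $K=E[LT^{1/6}]$ is finite.
\end{lemma}

For $i=1,2,\dots$, define the weights and their relative errors by
\[
 h_i(\eta)=\exp\Bigl(-\frac{|\log\eta|}{12i}\Bigr),\qquad
 w_i=1-\frac{h_i(1/S)}{h_i(\eta)}.
\]

\begin{lemma}\label{lem.h}
We have $h_i\geq h_1>0$, $\int_0^\infty h_i(\eta)\eta^{-1}\rd\eta=24i$, and $w_i^2\leq T^{1/6}/i^2$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm.main}}
For $\mbR^p$-valued functions $F,G$ of $(X,S,\theta,\eta)$, let
\[
 \langle F,G\rangle_i=\int E_{\theta,\eta}[\eta F'G]\,h_i(\eta)\,\rd\pi,
 \qquad \|F\|_i^2=\langle F,F\rangle_i.
\]
Put $e=\theta-\delta_\pi$. By \eqref{factor} and the three lemmas,
\begin{equation}\label{norms}
 \|e\|_i^2=24i\,E[L]<\infty,\qquad \|w_ie\|_i^2\leq\frac{24K}{i}.
\end{equation}

Let $\delta$ be an estimator whose risk is nowhere larger than that of $\delta_\pi$. By Jensen's inequality it suffices to consider nonrandomized $\delta$. Put $g=\delta-\delta_\pi$. Integrating the risk inequality gives $\|e-g\|_i\leq\|e\|_i$. Hence $\|g\|_i<\infty$ and
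\begin{equation}\label{dominate}
 \|g\|_i^2\leq2\langle g,e\rangle_i.
\end{equation}
Now $(1-w_i)h_i(\eta)=h_i(1/S)$ depends on the data alone, so \eqref{normal.eq} gives
\begin{equation}\label{orth}
 \langle g,(1-w_i)e\rangle_i
 =\iint h_i(1/s)\,g(x,s)'\,m\bigl(\eta\{\theta-\delta_\pi(x,s)\}\bigr)\,\rd x\,\rd s=0.
\end{equation}
Fubini's theorem applies here because $g$, $e$ and $w_ie$ all have finite norm. By \eqref{dominate}, \eqref{orth} and the Cauchy--Schwarz inequality,
\[
 \|g\|_i^2\leq2\langle g,w_ie\rangle_i\leq2\|g\|_i\,\|w_ie\|_i.
\]
Together with \eqref{norms}, this yields
\[
 \iint\|g(x,s)\|^2m(\eta h_1)\,\rd x\,\rd s=\|g\|_1^2\leq\|g\|_i^2\leq\frac{96K}{i}
 \quad\text{for every }i.
\]
The left side therefore vanishes. Since $m(\eta h_1)>0$ everywhere, $g=0$ almost everywhere. Thus $\delta$ and $\delta_\pi$ have the same risk at every $(\theta,\eta)$, and $\delta_\pi$ is admissible. \qed

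\begin{remark}
The same computation gives a rate in Blyth's criterion. For any estimator $\delta_\pi+g$ with finite Bayes risk under $h_i\pi$, the improvement in Bayes risk over $\delta_\pi$ equals $2\langle g,w_ie\rangle_i-\|g\|_i^2$, which is at most $\|w_ie\|_i^2\leq24K/i$.
\end{remark}

\section{Admissible minimax estimators}
\label{sec:minimax}
The explicit example of \citet{MS21} follows from Theorem \ref{thm.main} and two published facts, neither of which was used above. Write $W=\|X\|^2/S$.

First, \citet[(2.7)]{MS05} showed that the mixture \eqref{beta} with $-1<a<n/2-1$ and $b=n/2-a-2$ gives
\begin{equation}\label{simple}
 \delta_\pi=\Bigl(1-\frac{\alpha}{W+1+\alpha}\Bigr)X,\qquad
 \alpha=\frac{p/2+a+1}{n/2-a-1}.
\end{equation}
As $a$ varies, $\alpha$ ranges over $(p/n,\infty)$. Second, by \citet{Baranchik}, the estimator $\{1-\phi(W)/W\}X$ is minimax for $p\geq3$ whenever $\phi$ is nondecreasing with values in $[0,2(p-2)/(n+2)]$. Taking $\phi(w)=\alpha w/(w+1+\alpha)$ gives the following.

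\begin{corollary}
The estimator \eqref{simple} is admissible and minimax if $p/n<\alpha\leq2(p-2)/(n+2)$. Such values of $\alpha$ exist when $n\geq3$ and $p>4n/(n-2)$.
\end{corollary}

\section{Concluding remarks}
\label{sec:cr}
The restrictions \eqref{range} play no role in admissibility. Neither do smoothness, symmetry, full support or moments of $\Pi$. The reason is that Lemma \ref{lem.moment} bounds the loss in terms of conditional moments of $Z$ and $V$, and Jensen's inequality then removes the conditioning, which is the only place where $\Pi$ enters.

The argument does need $\Pi$ to have finite mass. It does not cover the improper mixing densities with $-2\leq a\leq-1$ studied by \citet{MS23}.

\appendix
\section{Proofs of the lemmas in Section \ref{sec:adm}}

\subsection{Proof of Lemma \ref{lem.form}}
Fix $(x,s)$, and put $y=x/s^{1/2}$ and $v=\eta s$. In the coordinates $(\mu,v)$, the measure $f(x,s\mid\theta,\eta)\,\rd\pi$ is proportional to
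\begin{equation}\label{post}
 v^{(p+n)/2-1}e^{-v/2}e^{-\|z\|^2/2}\,\Pi(\rd\mu)\,\rd v,\qquad z=v^{1/2}y-\mu.
\end{equation}
The functions $1$, $v$ and $v^{1/2}\|z\|$ are integrable against \eqref{post}, since $(1+\|z\|)e^{-\|z\|^2/2}$ is bounded. Multiplied by $\rd y$, \eqref{post} is also proportional to the joint law of $(\mu,V,Y)$ under $E$. So the formal posterior of $(\mu,V)$ is its conditional law given $Y=y$. Since $\eta=v/s$ and $\eta(x-\theta)=(v/s)^{1/2}z$,
\[
 \delta_\pi(x,s)=x-\frac{m(\eta\{x-\theta\})}{m(\eta)}
 =x-s^{1/2}\,\frac{E[V^{1/2}Z\mid Y=y]}{E[V\mid Y=y]}.
\]
Subtracting $\theta$ and multiplying by $\eta^{1/2}$ gives the formula for $L$. \qed

\subsection{Proof of Lemma \ref{lem.moment}}
Let $M=E[V\mid Y]$ and $Q=E[\|Z\|^2\mid Y]$. The Cauchy--Schwarz inequality gives $\|E[V^{1/2}Z\mid Y]\|^2\leq MQ$, so
\[
 L\leq2\|Z\|^2+2QV/M.
\]
Considering separately the cases $1/M\leq T^{5/6}$ and $1/M>T^{5/6}$, we see that
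\[
 T^{1/6}/M\leq T+M^{-6/5}.
\]
Also $VT\leq1+V^2$, and $E[QVM^{-6/5}]=E[QM^{-1/5}]$ by conditioning on $Y$. Hence
\[
 K/2\leq E\bigl[\|Z\|^2T^{1/6}\bigr]+E\bigl[Q(1+V^2)\bigr]+E\bigl[QM^{-1/5}\bigr].
\]
Each term is the expectation of a product of two square-integrable variables. Indeed, Jensen's inequality gives
\[
 E[Q^2]\leq E[\|Z\|^4]<\infty,\qquad E[M^{-2/5}]\leq E[V^{-2/5}],
\]
and $E[V^r]<\infty$ for all $r>-1/2$ because $n\geq1$. \qed

\subsection{Proof of Lemma \ref{lem.h}}
The first claim is clear, and the second follows on substituting $t=\log\eta$. For the third, the triangle inequality gives
\[
 \bigl|\,|\log\eta|-|\log(1/S)|\,\bigr|\leq|\log(\eta S)|=\log T.
\]
So $h_i(1/S)/h_i(\eta)$ lies between $T^{-1/(12i)}$ and $T^{1/(12i)}$. By the concavity of $u\mapsto u^{1/i}$,
\[
 |w_i|\leq T^{1/(12i)}-1\leq(T^{1/12}-1)/i\leq T^{1/12}/i. \qed
\]

\end{document}
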